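\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\title{The Running Time of the Perceptron on Gaussian Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenblatt's perceptron learns a halfspace in $\R^d$ by adding misclassified examples to a weight vector. Its worst case is governed by Novikoff's margin bound, but the bounds for random data have not matched: on the sphere, Baum's upper bound and the lower bound of Dasgupta, Kalai and Monteleoni differ by a factor of at least $d$. We determine the number of updates. With fresh Gaussian examples, the perceptron first reaches error $\eps$ after $\Theta(d\,\eps^{-2(d-1)/(d+1)})$ updates, with constants independent of $d\ge2$. On a fixed sample of $n\ge Cd$ Gaussian examples presented at random, it halts after $\Theta(n^2/d)$ updates when $d\ge C\log^2n$. In every dimension, it halts after $d(n/d)^{2(d-1)/(d+1)}$ updates, up to a fixed power of $\log n$. Novikoff's bound is therefore attained by random data in high dimension, and is too large by a power of $n$ in each fixed dimension. We also show that Baum's bounds of $d/\eps^2$ updates and $d/\eps^3$ examples are of the right order on the sphere when $d\ge C\log^2(1/\eps)$.
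\end{abstract}

\section{Introduction}

We consider the task of learning an unknown unit vector $w_*\in\R^d$ from random points $x$ and their labels $y=\operatorname{sgn}\inner{w_*}{x}$. The \emph{perceptron} \cite{Ros} starts from $w=0$ and, whenever $y\inner wx\le0$, makes the update
\[ w\gets w+yx. \]
The average-case problem for this algorithm has two forms. If every example is fresh, how many updates are made before the probability of misclassification falls to $\eps$? If the algorithm is run on a fixed random sample of size $n$, how many updates are made before it classifies the whole sample correctly?

For points uniform on the sphere, Baum \cite{Baum} proved that $d/\eps^2$ updates and $d/\eps^3$ examples suffice, up to logarithms. Dasgupta, Kalai and Monteleoni \cite{DKM} showed that an update cannot improve an iterate whose angle to $w_*$ is below $c/\sqrt k$ after $k$ updates. This gives a lower bound of order $1/\eps^2$ for keeping the error below $\eps$, with no dependence on $d$. For a fixed Gaussian sample in high dimension, Novikoff's theorem \cite{Nov} bounds the number of updates by $O(n^2/d)$. We know of no matching lower bound. One obstacle is that examples are reused, so the iterate depends on the example about to be tested.

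\paragraph{Our contribution.} For Gaussian data, both questions are answered by the function
\[ \Phi(\eps):=d\,\eps^{-2(d-1)/(d+1)}. \]

\begin{thm}[Informal]
With fresh Gaussian examples, the perceptron first reaches error $\eps$ after $\Theta(\Phi(\eps))$ updates. On $n\ge Cd$ Gaussian examples it halts after $\Phi(d/n)$ updates, up to a constant factor if $d\ge C\log^2n$ and up to a fixed power of $\log n$ otherwise.
\end{thm}

When $d\ge\log(1/\eps)$, the quantity $\Phi(\eps)$ has order $d/\eps^2$. In lower dimension the exponent changes. Up to logarithms, the perceptron separates $n$ Gaussian points with $n^{2/3}$ updates in the plane and with $n$ updates in $\R^3$, whereas the margin bound is $n^2$ in both cases. We also determine the number of fresh examples consumed for $d\ge3$, and we treat the sphere in high dimension.

The fixed-sample result has two limitations. We do not remove the logarithmic factors when $d<C\log^2n$. Also, examples are drawn from the sample uniformly with replacement, and our analysis does not cover cyclic presentation.

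\paragraph{Worst-case and smoothed analyses.} If all points have norm at most $R$ and some unit vector classifies them with margin $\gamma$, the perceptron makes at most $R^2/\gamma^2$ updates \cite{Block,Nov}. The margin can be exponentially small on Boolean inputs, and then exponentially many updates may be needed \cite{MP}. Blum and Dunagan \cite{BD} proved a polynomial bound for randomly perturbed inputs. These upper bounds all pass through the margin.

\paragraph{Learning curves.} In the limit $d\to\infty$ with $t/d$ fixed, the perceptron after $t$ fresh examples is described by two differential equations. Their solution has error of order $(t/d)^{-1/3}$; see Biehl and Riegler \cite{BR} and the account of Mace and Coolen \cite{MC}. Our bounds give the same order for the average error over the first $t$ examples, for all $d\ge3$ and $t\ge d$. The fluctuations responsible for the exponent in $\Phi$ disappear in that limit. Modified algorithms can be faster \cite{Ser,DKM}; our subject is the original one.

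\paragraph{Related work.} Long \cite{Long} and Balcan and Long \cite{BL} showed that a halfspace consistent with $n$ uniform or log-concave examples has error $O(d/n)$. We need a version of this fact that also controls moments of the misclassified points. Hand, Leong and Voroninski \cite{HLV} analyze phase retrieval through deterministic conditions on sums selected by sign patterns, which they verify uniformly for Gaussian matrices. Our Wedge Condition is of this kind, but must hold with relative error at angles as small as $d/n$. Our exponential drift estimate is of the type studied by Hajek \cite{Haj}, and our Fourier bound for small balls is Esseen's method \cite{Ess}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $x_+=\max(x,0)$ entrywise. The letters $c,C$ denote positive constants which may change from line to line and never depend on $d$, $n$ or $\eps$. We write $X\asymp Y$ for $cY\le X\le CY$. Throughout, $D=d-1$ and $\varphi$ is the standard Gaussian density on $\R^D$. A ball of radius $u$ in $\R^D$ has volume between $(cu/\sqrt d)^D$ and $(Cu/\sqrt d)^D$. For Gaussian concentration, norms of Gaussian matrices, the Sudakov--Fernique inequality and the VC inequality, see \cite{BLM,Ver}.

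\section{Algorithm}

\begin{algorithm}
\caption{Perceptron}
\begin{algorithmic}[1]
\STATE $w\gets0$
\FOR{$t=1,2,\dots$}
\STATE Draw $(x,y)$, either afresh or uniformly from the fixed sample
\IF{$y\inner wx\le0$}
\STATE $w\gets w+yx$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

By rotation invariance we take $w_*=e_1$. Rescaling all examples by one constant does not change the mistakes, so we take the sphere to have radius $\sqrt d$. Split the signed example and the iterate as
\[ z=yx=(g,\xi)\in(0,\infty)\times\R^D,\qquad w=(a,b)\in[0,\infty)\times\R^D. \]
Put $r=\|b\|$ and $s=-\inner b\xi/r$, and let $\theta=\theta(w)\in[0,\pi/2]$ be the angle between $w$ and $e_1$. At $w=0$ set $s=0$ and $\theta=\pi/2$. The misclassified examples form the wedge
\[ M(w)=\{z:\inner wz\le0\}=\{z:ag\le rs\}. \]
For $z\in M(w)$ and $w\neq0$ we have $s\ge0$ and
\begin{equation}\label{basic}
\|w+z\|^2\le\|w\|^2+\|z\|^2,\qquad \|b+\xi\|^2=r^2-2rs+\|\xi\|^2,\qquad \frac r{a+r}\le\frac r{\|w\|}\le\theta\le\frac ra .
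\end{equation}
The first two relations also hold at $w=0$.

Let $\mu$ be the law from which $z$ is drawn; for a fixed sample this is the empirical measure. Let $\mu_w$ be $\mu$ conditioned on $M(w)$, with expectation $\E_w$. The iterates $w_k=(a_k,b_k)$, indexed by the number of updates, form a Markov chain whose step from $w$ has law $\mu_w$. The coordinate $a_k$ increases. A state is \emph{terminal} if $\mu(M(w))=0$.

With fresh examples, a nonzero $w$ has error $\theta(w)/\pi$. Let $T_\eps$ be the first $k$ for which $w_k$ has error at most $\eps$, and let $S_k$ be the number of examples drawn up to the $k$-th update. With a fixed sample, let $T$ be the first $k$ for which $w_k$ is terminal.

\paragraph{Remark.} The time $T_\eps$ is a first passage time. In low dimension the error at that time is unusually small, and the next update typically increases it. On a fixed sample a sufficiently good iterate is never updated again, so first passage determines the running time.

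\section{Main Theoretical Analysis}

We now state the results formally. ``Gaussian'' means $x\sim\mathcal N(0,I_d)$.

\begin{thm}\label{fresh}
Fix $\delta\in(0,1)$. There are constants $c,C$, depending only on $\delta$, such that for $d\ge2$, $0<\eps\le c$ and fresh examples, each of the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] For Gaussian examples, $T_\eps\asymp d\,\eps^{-2(d-1)/(d+1)}$.
\item[(ii)] For Gaussian examples and $d\ge3$, $S_{T_\eps}\asymp d\,\eps^{-3(d-1)/(d+1)}$. For any given $t\ge d$, the number of mistakes on the first $t$ examples is $\asymp d^{1/3}t^{2/3}$.
\item[(iii)] For examples uniform on the sphere and $d\ge C\log^2(1/\eps)$, $T_\eps\asymp d/\eps^2$ and $S_{T_\eps}\asymp d/\eps^3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{fixed}
Fix $\delta\in(0,1)$. There are a universal constant $B$ and constants $c,C$, depending only on $\delta$, with the following property. For a fixed sample of $n\ge Cd$ Gaussian examples in dimension $d\ge2$, with probability at least $1-\delta$ over the sample and the algorithm,
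\[ (\log n)^{-B}\le\frac{T}{d\,(n/d)^{2(d-1)/(d+1)}}\le(\log n)^B. \]
If $d\ge C\log^2n$, then $T\asymp n^2/d$ with probability at least $1-\delta$.
\end{thm}

Reuse of the examples is handled by two deterministic conditions on $\mu$. They hold for all iterates at once, so it does not matter how the iterate depends on the sample.

\paragraph{Wedge Condition.} This condition says that every wedge which is not too thin has roughly its Gaussian mass and moments. Let $0\le\theta_0<\pi/2$. We say that $\mu$ satisfies the \emph{Wedge Condition} (WC) above $\theta_0$ with constant $\Gamma\geq1$ if, for all $w\ne0$ with $\theta=\theta(w)\in(\theta_0,\pi/2]$,
\begin{align}
\mu\{z\in M(w):g\ge\theta/\Gamma,\ s\ge1/\Gamma,\ \|\xi\|^2\ge d/\Gamma\}&\ge\theta/\Gamma,\tag{W1}\\
\int_{M(w)}\big(1+s^2+g^2+\|z\|^4/d^2\big)\,d\mu&\le\Gamma\theta.\tag{W2}
\end{align}

\paragraph{Norm Condition.} We say that $\mu$ satisfies the \emph{Norm Condition} (NC) if $d/2\le\|z\|^2\le2d$ on its support.

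\begin{thm}\label{det}
Let $\mu$ satisfy the WC above $\theta_0\in(0,1/3]$ with constant $\Gamma$, and let $\tau$ be the first $k$ with $\theta(w_k)\le\theta_0$. Then $\E\tau\le Cd/\theta_0^2$, where $C$ depends only on $\Gamma$. If $\mu$ also satisfies the NC and $d\ge C'\log^2(1/\theta_0)$, then $\tau\ge c'd/\theta_0^2$ with probability at least $1-\delta$, where $c',C'$ depend only on $\Gamma$ and $\delta$.
\end{thm}

\subsection{Proof sketch for Theorems \ref{fresh} and \ref{fixed}}

\begin{itemize}
\item Each update adds about $d$ to $r^2$ and removes about $r$. Thus $r_k$ settles at order $d$, while $a_k$ grows like $\sqrt{dk}$. The angle is typically $\sqrt{d/k}$, which gives Theorem \ref{det}.
\item A Gaussian sample satisfies the WC down to angles of order $d/n$. Together with the margin bound, this settles the high-dimensional case.
\item In low dimension, $b_k$ occasionally passes close to the origin. It lies in the ball of radius $u$ with probability about $(u/d)^D$, up to a factor $C^D$. Error $\eps$ requires $u\approx\eps\sqrt{dk}$. Solving $k(\eps\sqrt{k/d})^D\approx1$ gives $k\asymp\Phi(\eps)$.
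\item To show that such close passages occur, we take $2D$ steps whose sum nearly cancels $b$, and prove that they can be ordered so that each is a legal update.
\item On a fixed sample the steps come from a finite set. A Fourier estimate and a second moment argument show that sums of $O(d)$ sample points are still evenly spread at the required scale.
\end{itemize}
The Appendix contains the full proofs.

\section{Appendix}

\subsection{Full Proof of Theorem \ref{det}}

Constants in this subsection may depend on $\Gamma$. For $w\ne0$ with $\theta>\theta_0$, the WC gives $\theta/\Gamma\le\mu(M(w))\le\Gamma\theta$ and
\begin{equation}\label{mom}
\E_ws\ge c,\quad\E_w\min(g,1)\ge c\theta,\quad\E_w\|\xi\|^2\ge cd,\quad\E_w(s^2+g^2)\le C,\quad\E_w\|z\|^4\le Cd^2.
\end{equation}
The last three bounds also hold at $w=0$, because $M(0)=M(e_2)\cup M(-e_2)$.

We will use the following consequence of the H\'ajek--R\'enyi inequality. If adapted variables $X_j$ have conditional second moments at most $V^2$, then
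\begin{equation}\label{max}
\Pro\big(X_1+\dots+X_k>\lambda k\text{ for some }k\big)\le8V^2/\lambda^2\qquad(\lambda\ge2V).
\end{equation}

\begin{lem}\label{drift}
Let $\mu$ satisfy the WC above $\theta_0\ge0$, and let $\tau$ be the first $k$ with $\theta(w_k)\le\theta_0$. There is a constant $K\ge2$ for which the following hold.
\begin{enumerate}
\item[(a)] If $r\ge Kd$ and $\theta>\theta_0$, then $\E_w\|b+\xi\|\le r-c$. Hence, from any state, the expected time until $r\le Kd$ or $\theta\le\theta_0$ is at most $Cr$.
\item[(b)] $\E\sum_{j<\min(k,\tau)}r_j\le Cdk$ for all $k$.
\item[(c)] Let $A\ge d$, and let $\sigma$ be the first $k$ with $a_k\ge A$ or $k=\tau$. Then $\E\sigma\le CA^2/d$ and $\E r_\sigma\le CA$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta=\|\xi\|^2-2rs$ be the increment of $r^2$. By \eqref{mom}, $\E_w\Delta\le Cd-cr$. Summing gives (b). Since $\|b+\xi\|\le r+\Delta/(2r)$, we also obtain (a).

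For (c), let $0<\kappa\le1$. If $r\ge\kappa d$ and $\theta>\theta_0$, then \eqref{basic} and \eqref{mom} give
\[ \E_w[(a+d)\min(g,1)]\ge c(a+d)\frac{\kappa d}{a+\kappa d}\ge c\kappa d. \]
On the other hand, $2(a+d)g$ is at most the increment of $(a+d)^2$. Along any path, the sum of $(a+d)\min(g,1)$ over the steps starting from $a<A$ is therefore at most $(A+d)^2+(A+d)$. It follows that
\begin{equation}\label{count}
\E\,\#\{k:a_k<A,\ r_k\ge\kappa d,\ \theta(w_k)>\theta_0\}\le CA^2/(\kappa d).
\end{equation}

Now choose the constant $\kappa$ so small that $\E_w\Delta\ge c_1d$ whenever $r<\kappa d$ and $\theta>\theta_0$, for some constant $c_1>0$. In these states $\E_w\Delta^2\le Cd^2$. Let $f(b)=(r^2+H^2d^2)^{1/2}$ with $H\ge1$. The inequality $\sqrt{1+x}\ge1+x/2-x^2/2$, valid for $x\ge-1$, gives in these states
\[ \E_wf(b+\xi)-f(b)\ge\frac{c_1}{4H}-\frac C{H^3d}\ge c_2>0, \]
once $H$ is a large constant. In all states, convexity gives $f(b+\xi)\ge f(b)-s$.

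Let $\sigma'=\min(\sigma,N)$. Let $Y_-$ and $Y_+$ be the expected numbers of $k<\sigma'$ with $r_k<\kappa d$ and with $r_k\ge\kappa d$. Since $f(b)-f(0)\le r$ and $\E_w\Delta\le Cd$,
\[ c_2Y_--CY_+\le\E r_{\sigma'}\le(Cd\,\E\sigma')^{1/2}. \]
Hence $\E\sigma'=Y_-+Y_+\le C(Y_++d)\le CA^2/d$ by \eqref{count}, and $\E r_{\sigma'}\le CA$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
If $a\ge Kd/\theta_0$ and $r\le Kd$, then $\theta\le\theta_0$. The upper bound follows by applying Lemma \ref{drift}(c) with $A=Kd/\theta_0$ and then Lemma \ref{drift}(a).

For the lower bound, put $v=s+g$. Before time $\tau$ we have $\E_wv^2\le V^2$ for a constant $V\ge1$. The NC gives $v\le2\sqrt d$, $\|w_k\|^2\le2dk$ and
\begin{equation}\label{inc}
\Delta=\|z\|^2-g^2-2rs\ge d/2-2\max(r,\sqrt d)\,v.
\end{equation}
Choose $\lambda=4V/\sqrt\delta$ and $\kappa=1/(32\lambda)$. By taking $C'$ large, we may assume that $d$ is large in terms of $\lambda$.

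\emph{Early updates.} By \eqref{max}, with probability at least $1-\delta/2$ the first $k$ values of $v$ sum to at most $\lambda k$ for every $k\le\tau$. Let $k_1=\lfloor d/(128\lambda^2)\rfloor$. On this event, for $1\le k\le\min(k_1,\tau)$,
\[ r_k^2\ge dk/2-2\sqrt{2dk}\,\lambda k\ge dk/4. \]
Thus $\theta(w_k)\ge8^{-1/2}>\theta_0$. It follows that $\tau>k_1$ and $r_{k_1}\ge\kappa d$.

\emph{Later updates.} Let $U(w)=\exp(-r^2/d^{3/2})$, and suppose $\theta>\theta_0$. If $r\le\kappa d$, then \eqref{inc} gives $U(w+z)\le U(w)e^X$ with $X=(2\kappa v-1/2)/\sqrt d\le1$. Moreover,
\[ \E_we^X\le1+\E_wX+\E_wX^2\le1-\frac7{16\sqrt d}+\frac{1/256+1/4}d\le1. \]
If $r>\kappa d$, the next value of $r$ is at least $0.9\kappa d$. In both cases $\E_wU(w+z)\le U(w)+e^{-0.8\kappa^2\sqrt d}$.

Start from time $k_1$ with $r_{k_1}\ge\kappa d$. By optional stopping, the probability that $r_k\le\kappa d/2$ for some $k_1\le k\le\min(N,\tau)$ is at most $(N+1)e^{-\kappa^2\sqrt d/2}$. Take $N=\kappa^2d/(8\theta_0^2)$. Then this probability is at most $\delta/2$ for large $C'$. Finally, $\tau\le N$ would force $r_\tau\le\theta_0\sqrt{2dN}=\kappa d/2$.
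\end{proof}

\subsection{Gaussian data satisfy the Wedge Condition}

\begin{prop}\label{pop}
The laws of a signed Gaussian example and of a signed example from the sphere satisfy the WC above $0$ with a universal constant.
\end{prop}

\begin{proof}
Write $(s,g)=R(\cos\psi,\sin\psi)$. By rotation invariance, $\psi$ is uniform on $[0,\pi]$ and independent of $(R,\|z\|)$, and $M(w)=\{\psi\le\theta\}$. We have $\E R^2=2$, $\E R^4\le8$ and $\E\|z\|^4\le2d^2$. This gives (W2).

By the Paley--Zygmund inequality, $\Pro(R\ge1)\ge1/8$. Hence $\Pro(R\ge1,\|z\|^2\ge cd)\ge1/16$ for small $c$. If also $\psi\in[\theta/3,2\theta/3]$, then $g\ge\theta/4$, $s\ge1/2$ and $\|\xi\|^2\ge\|z\|^2/4$. This gives (W1).
\end{proof}

For a Gaussian sample $z_i=(g_i,\xi_i)$, let $\Xi$ be the $n\times D$ matrix with rows $\xi_i$. It is a standard Gaussian matrix, independent of the $g_i$.

\begin{prop}\label{emp}
There is a universal $C_0$ such that, if $C_0d\le m_0\le n$, then with probability at least $1-C/m_0$ the empirical measure satisfies the WC above $m_0/n$ with a universal constant.
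\end{prop}

\begin{proof}
Fix $t=2^{-h}\pi/2\ge m_0/n$, where $h\ge0$ is an integer, and put $m=nt$. We prove (W1) and (W2) for all $w$ with $t/2<\theta\le t$, outside an event of probability $C/m$. Summing over $h$ then gives the result.

\emph{Proof of (W1).} By Chebyshev's inequality, we may assume that $I=\{i:t/4\le g_i\le t/2\}$ has at least $cm$ elements. Condition on the $g_i$. A standard normal exceeds $1$ with probability greater than $0.15$. By the VC inequality and bounded differences, for large $C_0$ the following holds with probability $1-Ce^{-cm}$. For every unit vector $e$, at least $0.1|I|$ indices in $I$ have $\inner e{\xi_i}\ge1$, and at most $0.05|I|$ have $\|\xi_i\|^2<cd$. Take $e=-b/r$. Each $i\in I$ with $s_i\ge1$ is misclassified, since $g_i\le\theta\le s_i\tan\theta$. This proves (W1).

\emph{Proof of (W2).} If $t=\pi/2$, sum over the whole sample, using $\|\Xi\|^2\le Cn$ and Chebyshev's inequality. Let $t\le\pi/4$ and $\gamma_i=g_i/(2t)$. A misclassified point has $s_i\ge\max(g_i,\gamma_i)$, and therefore $1+s_i\le2(1+s_i-\gamma_i/2)_+$. Hence
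\[ \sum_{z_i\in M(w)}(1+s_i)^2\le4F^2,\qquad F:=\sup_{\|e\|=1}\ \sup_{\lambda\ge0,\ \|\lambda\|\le1}\inner\lambda{\Xi e+\mathbf 1-\gamma/2}. \]
On this index set, $\|\lambda\otimes e-\lambda'\otimes e'\|^2\le\|\lambda-\lambda'\|^2+\|e-e'\|^2$ in the Euclidean norm of $\R^n\otimes\R^D$. The Sudakov--Fernique inequality gives, with $G\sim\mathcal N(0,I_n)$,
\[ \E_\Xi F\le\sqrt D+\E_G\|(G+\mathbf 1-\gamma/2)_+\|\le\sqrt D+C\Big(\sum_i(1+\gamma_i)^{-2}\Big)^{1/2}. \]
The sum $Q=\sum_i(1+\|\xi_i\|^8/d^4)(1+\gamma_i)^{-2}$ has mean and variance at most $Cm$. Also, $F$ is $1$-Lipschitz in $\Xi$. So $Q\le Cm$ and $F^2\le Cm$ outside an event of probability $C/m$. This bounds the first three terms of (W2). For the fourth, a misclassified point satisfies
\[ \frac{\|z_i\|^4}{d^2}\le\frac{4\|\xi_i\|^4}{d^2}\le2(1+s_i)^2+\frac{2\|\xi_i\|^8}{d^4(1+\gamma_i)^2}, \]
and the sum of the right side over misclassified points is at most $8F^2+2Q$.
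\end{proof}

\subsection{Determining how often $b_k$ is small}

With fresh Gaussian examples and $w\ne0$, the density of $\xi$ under $\mu_w$ is $\varphi(\xi)(\pi/\theta)\Pro(g\le s\tan\theta)$, where the probability is over $g$ alone. Thus
\begin{equation}\label{kernel}
c\min(s_+,1)\,\varphi(\xi)\le\text{density of $\xi$}\le C(1+|s|)\,\varphi(\xi).
\end{equation}
The upper bound also holds at $w=0$.

\begin{lem}\label{dens}
With fresh Gaussian examples, $\Pro\big(r_k\le u\sqrt{d\min(k,d)}\big)\le(Cu)^D$ for all $k\ge1$ and $u>0$.
\end{lem}

\begin{proof}
Let $L=\min(k,d)$ and condition on $w_{k-L}$. It suffices to bound the density of the sum of the next $L$ steps $\xi_1,\dots,\xi_L$ by $C^dL^{-D/2}$. By \eqref{kernel}, that density at $x$ is at most
\begin{equation}\label{bridge}
C^LL^{-D/2}e^{-\|x\|^2/(2L)}\ \E\Big[\prod_{j=1}^L(1+|\inner{v_j}{\xi_j}|)\ \Big|\ \sum_j\xi_j=x\Big].
\end{equation}
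Here the expectation refers to independent standard Gaussian $\xi_j$, and the unit vector $v_j$ is a function of $\xi_1,\dots,\xi_{j-1}$.

Put $x_j=\xi_j+\dots+\xi_L$ and $h=L-j+1$. Under the conditioning, $x_j$ is determined by the earlier steps, and $\xi_j=x_j/h+\sqrt{1-1/h}\,G_j$ with $G_j$ standard Gaussian and independent of them. So the variables $\inner{v_j}{G_j}$ are independent standard normals, and
\[ 1+|\inner{v_j}{\xi_j}|\le(1+|\inner{v_j}{G_j}|)(1+\|x_j\|/h). \]
The vector $x_j$ is Gaussian with mean $hx/L$ and covariance at most $hI$. Since $L\le d$,
\[ \big(\E(1+\|x_j\|/h)^{2L}\big)^{1/(2L)}\le C(1+\|x\|/L)\sqrt{d/h}. \]
By the Cauchy--Schwarz and H\"older inequalities, the expectation in \eqref{bridge} is at most $C^Le^{\|x\|}(d^L/L!)^{1/2}\le C^de^{\|x\|}$. Finally, $\|x\|-\|x\|^2/(2L)\le L/2$.
\end{proof}

We turn to the reverse estimate. For the rest of this subsection let $L=2D$. Let $K$ be the constant of Lemma \ref{drift}, for a universal $\Gamma$ valid in both Propositions \ref{pop} and \ref{emp}. Given $b\in\R^D$, $u>0$ and $\alpha\in(0,1)$, let $\mathcal G(b,u,\alpha)$ be the set of tuples $(\xi_1,\dots,\xi_L)$ such that
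\begin{enumerate}
\item[(G1)] $\|b+\sum_j\xi_j\|\le u$;
\item[(G2)] $\|\sum_{j\in I}\xi_j\|\ge\alpha\sqrt{|I|d}$ for every nonempty $I\subseteq\{1,\dots,L\}$;
\item[(G3)] the matrix with rows $\xi_j$ has norm at most $\sqrt d/\alpha$.
\end{enumerate}

\begin{lem}\label{good}
There is a universal $c_0\in(0,1)$ with the following property. Let $0<\kappa\le1$, $\kappa d\le\|b\|\le Kd$, $u\le\kappa d/2$ and $\alpha=c_0\kappa$. A standard Gaussian tuple satisfies (G1) with probability at least $(cu/d)^D$. Given (G1), it lies in $\mathcal G(b,u,\alpha)$ with probability at least $1/2$.
\end{lem}

\begin{proof}
Under (G1) the sum $x$ satisfies $\kappa d/2\le\|x\|\le2Kd$. Its density there is at least $(c/\sqrt d)^D$, which proves the first claim.

Condition on $x$. If $|I|=h$, the sum over $I$ has law $\mathcal N(hx/L,\varsigma^2I_D)$ with $\varsigma^2=h(L-h)/L$. For $h\le D$ we have $\varsigma^2\ge h/2$, so (G2) fails for $I$ with probability at most $(C\alpha)^D$. For $h>D$ the mean has norm at least $\kappa d/4$, and the forbidden ball has radius at most $\sqrt2\alpha d\le\kappa d/8$. Failure is then impossible for $h=L$. For $D<h<L$, the density on that ball is at most
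\[ \sup_{\varsigma>0}\varsigma^{-D}e^{-(\kappa d/8)^2/(2\varsigma^2)}\le\big(C/(\kappa\sqrt d)\big)^D, \]
so failure has probability at most $(C\alpha/\kappa)^D$. There are $4^D$ sets $I$, and thus (G2) fails with probability at most $1/4$ for small $c_0$.

The conditional mean of the norm in (G3) is at most $\|x\|/\sqrt L+\sqrt L+\sqrt D\le C\sqrt d$. By Markov's inequality, (G3) also fails with probability at most $1/4$.
\end{proof}

The next lemma applies to any $\mu$.

\begin{lem}[Ordering]\label{order}
Let $\nu$ be a probability measure on $\R^D$, let $\beta\in(0,1]$, and start the chain at $w=(a,b)$. Consider the nonterminal states reachable in fewer than $L$ updates that have $\alpha/2\le r\le3d/\alpha$. Suppose that at each of them the law of $\xi$ dominates $\beta\mathbf 1_{\{s\ge\alpha/9\}}\nu$. Then, with probability at least
\[ (\beta\alpha^4/36)^L\,\nu^{\otimes L}(\mathcal G(b,u,\alpha)), \]
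the chain terminates or reaches $r\le3u$ within $L$ updates.
\end{lem}

\begin{proof}
Add the vectors of a tuple to $b$ one at a time. Call the tuple \emph{admissible} if some partial sum has norm at most $3u$, and every step before the first such time starts from $\alpha/2\le r\le3d/\alpha$ and has $s\ge\alpha/9$. By induction on the number of steps remaining, the probability in the lemma is at least $\beta^L\nu^{\otimes L}(\text{admissible})$. Both $\mathcal G$ and $\nu^{\otimes L}$ are invariant under permutations. It therefore suffices to show that a uniformly random ordering of a tuple in $\mathcal G$ is admissible with probability at least $(\alpha^4/36)^L$.

Suppose that the indices in $I$, with $|I|=h$, are still unused, and let $R=\sum_{j\in I}\xi_j$. By (G1), the current position is $b'=v-R$ with $\|v\|\le u$. If $\|b'\|>3u$, then $\|R\|>2u$. In particular $I$ is nonempty and $\|R\|/2\le\|b'\|\le3\|R\|/2$. Now (G2) and (G3) give $\alpha/2\le\|b'\|\le3d/\alpha$. The numbers $s_j=-\inner{b'}{\xi_j}/\|b'\|$ satisfy
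\[ \sum_{j\in I}s_j=\frac{\|R\|^2-\inner vR}{\|b'\|}\ge\frac{\|R\|}3\ge\frac{\alpha\sqrt{hd}}3,\qquad\sum_{j\in I}s_j^2\le\frac d{\alpha^2}. \]
The terms with $s_j\ge\alpha\sqrt{d/h}/6$ therefore sum to at least $\alpha\sqrt{hd}/6$. By Cauchy--Schwarz, there are at least $\alpha^4h/36$ of them. Since $h\le2d$, each is at least $\alpha/9$. So the next randomly chosen index is acceptable with probability at least $\alpha^4/36$.
\end{proof}

\subsection{Full Proof of Theorem \ref{fresh}}

It is enough to obtain failure probabilities bounded by a constant multiple of $\delta$. By Proposition \ref{pop}, Lemma \ref{drift} applies with $\theta_0=0$, and then $\tau=\infty$ almost surely.

\paragraph{Lower bound in (i).} By \eqref{basic} and \eqref{max}, we can choose $\lambda$ so that $\|w_k\|^2\le\lambda dk$ for all $k$, with probability at least $1-\delta$. On this event, error at most $\eps$ at time $k$ forces $r_k\le\pi\eps\sqrt{\lambda dk}$. Let $N=\max(d,\gamma\Phi(\eps))$ with $\gamma\le1$. By Lemma \ref{dens} and $d\le2^D$, the probability that this occurs for some $k\le N$ is at most
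\[ N\big(C\eps\sqrt{\lambda N/d}\big)^D\le\big(2C\sqrt\lambda\,\max(\eps,\sqrt\gamma)\big)^D. \]
This is at most $\delta$ when $\eps$ and $\gamma$ are small in terms of $\delta$.

\paragraph{Upper bound in (i).} We show that $\E T_\eps\le C\Phi(\eps)$. First we claim that, from any nonzero state with $r\le Kd$ and for any $u\le d/64$,
\begin{equation}\label{attempt}
\Pro(\text{the chain reaches $r\le3u$ within $3D$ updates})\ge(c_3u/d)^D
\end{equation}
for a universal $c_3\le1$.

While $r<D/16$, ask for a step with $s\in[1,2]$ and $(D-1)/2\le\|\xi\|^2-s^2\le2(D-1)$. By \eqref{kernel} such a step has probability at least $c$, and it increases $r^2$ by at least $D/4$. So with probability at least $c^D$ we reach $d/32\le r\le Kd$ within $D$ updates. Now apply Lemmas \ref{good} and \ref{order} with $\kappa=1/32$ and $\nu$ standard Gaussian. By \eqref{kernel}, $\beta$ is a constant. This proves \eqref{attempt}.

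Let $A=c_3^{-1}d\,\eps^{-D/(D+2)}$ and $u=\eps A$. If $u>d/64$, then $\eps^{2/(D+2)}\ge c$, so $d/\eps^2\le C\Phi(\eps)$ and Theorem \ref{det} applies. Otherwise, wait until $a\ge A$ and then until $r\le Kd$. By Lemma \ref{drift}, this takes expected time at most $CA^2/d\le C\Phi(\eps)$.

From then on proceed in rounds: make $3D$ updates, and wait again until $r\le Kd$. After the $3D$ updates $\E r^2\le Cd^2$, so each round has conditional expected length at most $Cd$. By \eqref{attempt}, each round reaches $r\le3u$ with conditional probability at least $\eps^{2D/(D+2)}$. At that point $\theta\le3u/A<\pi\eps$. The rounds thus take expected time at most $C\Phi(\eps)$.

\paragraph{Counting examples.} We claim that, for both distributions and each $k$,
\begin{equation}\label{waitlow}
\Pro\big(S_k\ge ck^{3/2}/\sqrt d\big)\ge1-2\delta.
\end{equation}
For $k\le Cd$ this follows from $S_k\ge k$. For larger $k$, let $A=c'\sqrt{dk}\ge d$, with $c'$ so small that Lemma \ref{drift}(c) gives $\Pro(\sigma>k/2)\le\delta$. For $j\ge\sigma$, the error of $w_j$ is at most $r_j/A$. By Lemma \ref{drift}(b), the expected number of $j\in[\sigma,k)$ with $S_{j+1}-S_j\le x$ is at most $Cxdk/A$. For $x$ a small multiple of $\delta A/d$, this number is at most $k/4$ with probability at least $1-\delta$. On both events $S_k\ge xk/4$, which proves \eqref{waitlow}.

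For Gaussian examples with $d\ge3$, Lemma \ref{dens} gives $(\E r_j^{-3/2})^{2/3}\le C/\sqrt{d\min(j,d)}$. Also $(\E\|w_j\|^3)^{1/3}\le C\sqrt{dj}$ by \eqref{basic} and \eqref{mom}. By H\"older's inequality,
\begin{equation}\label{waitup}
\E S_k\le1+\pi\sum_{1\le j<k}\E\frac{\|w_j\|}{r_j}\le C\big(k+k^{3/2}/\sqrt d\big).
\end{equation}
The first assertion of (ii) follows from (i), \eqref{waitlow} and \eqref{waitup}, since $S_k$ increases with $k$. The second follows by taking $k$ to be a large multiple of $d^{1/3}t^{2/3}$ in \eqref{waitlow} and a small multiple in \eqref{waitup}; note that $S_1=1$.

For (iii), the sphere satisfies the NC, so Theorem \ref{det} with $\theta_0=\pi\eps$ gives $T_\eps\asymp d/\eps^2$. The lower bound on $S_{T_\eps}$ follows from \eqref{waitlow}. Before time $T_\eps$ every example causes an update with probability at least $\eps$, so $\E S_{T_\eps}\le\E T_\eps/\eps\le Cd/\eps^3$. \qed

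\subsection{Full Proof of Theorem \ref{fixed}}

\paragraph{High dimension.} Let $d\ge C\log^2n$. The NC fails with probability at most $2ne^{-cd}$. By Proposition \ref{emp}, the WC holds above $\theta_0=C_0d/n\le1/3$ with probability at least $1-C/d$. A state with $\theta>\theta_0$ is not terminal. So Theorem \ref{det} gives $T\ge\tau\ge cn^2/d$ with the required probability.

The upper bound is a standard margin computation. Put $t=c_4d/n$, let $v_i=g_i/t-1$, and define
\[ Z=\min_{\lambda\ge0,\ \|\lambda\|=1}\big(\|\Xi^\top\lambda\|+\inner\lambda v\big). \]
Let $G'$ and $G$ be standard Gaussian vectors in $\R^D$ and $\R^n$. Gordon's min--max comparison \cite{Gor} gives
\[ \E_\Xi Z\ge\E\|G'\|+\E\min_\lambda\inner\lambda{G+v}\ge c\sqrt d-C\Big(\sum_i(1+g_i/t)^{-2}\Big)^{1/2}. \]
The sum has mean and variance at most $Cnt$, and $Z$ is $1$-Lipschitz in $\Xi$. For small $c_4$, it follows that $Z\ge0$ with probability at least $1-C/d$. By homogeneity and the minimax theorem, some $e$ with $\|e\|\le1$ then satisfies $\inner e{\xi_i}+v_i\ge0$ for all $i$. The vector $(1,te)$ has norm at most $2$, and its inner product with every $z_i$ is at least $t$. Novikoff's bound gives $T\le8d/t^2\le Cn^2/d$.

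In this range $\Phi(d/n)\asymp n^2/d$. Write $\ell=\log n$. It remains to prove that, for $d\le\ell^3$, the ratio of $T$ to $n^{2D/(D+2)}$ lies between $\ell^{-C}$ and $\ell^C$ with probability tending to one, uniformly in $d$. From now on $n$ is large and all constants are universal.

\paragraph{The sample near the true boundary.} Sort the sample so that $g_1<\dots<g_n$. The $\xi_i$ are still independent standard Gaussians. Let $\nu_j$ be the uniform measure on $\xi_1,\dots,\xi_j$. Let $\mathcal J$ consist of $n$ and the powers of two below $n$.

Fix a number $J$ with $\ell^{60}\le J\le n^{1/3}$, and put $\eta=J^{-1/3}$. The following hold with probability tending to one.
\begin{enumerate}
\item[(E1)] The WC holds above $\ell^4/n$.
\item[(E2)] For all $i$, $\|z_i\|\le\ell^2$ and $i/(\ell n)\le g_i\le\ell i/n$.
\item[(E3)] For all $j\in\mathcal J$ with $j\ge J$, the characteristic function of $\nu_j$ satisfies $|\hat\nu_j(\omega)|\le e^{-\|\omega\|^2/2}+\eta$ for $\|\omega\|\le n^2$. Moreover, every ball of radius $x$ has $\nu_j$-measure at most $2x+\eta$.
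\item[(E4)] $\|\xi_i\|>2J^{-2}$ for all $i\le\ell^3J$.
\end{enumerate}
Here (E1) is Proposition \ref{emp}. The norm bound in (E2) is a Gaussian tail bound. For the bounds on $g_i$, uniform order statistics satisfy $i/(\lambda n)\le U_{(i)}\le\lambda i/n$ for all $i$ with probability $1-O(1/\lambda)$. Under the quantile transformation, $g_i\ge U_{(i)}$ always, and $g_i\le2U_{(i)}$ when $U_{(i)}\le1/2$. The remaining indices have $i\ge n/4$ and $g_i\le2\sqrt\ell$, with probability tending to one.

For (E3), take a $1/n$-net of $\{\|\omega\|\le n^2\}$ with at most $(3n^3)^D$ points. Hoeffding's inequality gives accuracy $\eta/2$ at each point, with failure probability at most $4e^{-cJ^{1/3}}$. By (E2), $\hat\nu_j$ is $\ell^2$-Lipschitz, so the bound extends to all $\omega$. The statement on balls follows from the Dvoretzky--Kiefer--Wolfowitz inequality for one coordinate. Finally, (E4) fails with probability at most $2\ell^3/J$.

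Condition on a sample satisfying (E1)--(E4). Call a state \emph{narrow} if $\theta\le J/n$, and \emph{wide} otherwise. We record three consequences.

First, a misclassified point has $g_i\le\theta\|z_i\|$, so by (E2)
\begin{equation}\label{rank}
z_i\in M(w)\ \Longrightarrow\ i\le\ell^3n\theta.
\end{equation}
Let $j(w)$ be the least element of $\mathcal J$ that is at least $\min(n,\ell^3\max(n\theta,\ell^4))$. A nonterminal state has at least one misclassified point, and at least $n\theta/\Gamma$ of them when $n\theta>\ell^4$. Hence, at every nonterminal state,
\begin{equation}\label{dom}
\text{the law of $\xi$ is at most }\ell^8\nu_{j(w)},\qquad\text{and }j(w)\ge J\text{ if $w$ is wide}.
\end{equation}

Second, by (E3), from a wide state
\begin{equation}\label{one}
\mu_w\big(\|b+\xi\|\le\ell^{-17}\big)\le q:=3\ell^{-9}.
\end{equation}

Third, suppose that $\|w\|\le n/J^3$, as will be the case at all times considered below. Then a narrow state has $r\le J^{-2}$. By \eqref{rank} and (E4), two consecutive states cannot both be narrow.

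\paragraph{Lower bound.} Take $J^3=\ell^{B_1}n^{2/(D+2)}$ with a large constant $B_1\ge180$, and let $N=n^2/(\ell^4J^6)$. For $k\le N$ we have $\|w_k\|\le\ell^2\sqrt k\le n/J^3$. By (E1), a terminal state at such a time is narrow and has $r\le u:=\ell^4J^{-3}$. Put $L'=18D$. By \eqref{one}, $\Pro(T\le L')\le L'q\to0$.

Let $L'<k\le N$, and condition on $w_{k-L'}$. If $T=k$, at least half of the states $w_{k-L'},\dots,w_{k-1}$ are wide. Sum over the at most $(2\ell)^{L'}$ possible sequences of values of $j(w)$, and apply \eqref{dom} at each step. This gives
\[ \Pro(T=k)\le(2\ell^9)^{L'}\sup\nu\{\xi:\|\xi-x\|\le u\}, \]
where the supremum is over $x\in\R^D$ and convolutions $\nu=\nu_{j_1}*\dots*\nu_{j_{L'}}$ with indices in $\mathcal J$, at least half of which are $\ge J$.

The indicator of the ball is at most $2e^{-\|\xi-x\|^2/(2u^2)}$. So, with $G\sim\mathcal N(0,I_D)$, (E3) gives
\[ \nu\{\|\xi-x\|\le u\}\le2\,\E|\hat\nu(G/u)|\le2^{L'+1}\big(\E e^{-\|G\|^2/(2u^2)}+\eta^{L'/2}\big)+2\Pro(\|G\|>un^2). \]
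The expectation on the right is at most $u^D$, and $\eta^{L'/2}=J^{-3D}\le u^D$. Since $u\ge1/n$, the last probability is at most $e^{-n}\le u^D$. Thus $\Pro(T=k)\le(\ell^CJ^{-3})^D$, with $C$ independent of $B_1$. Choose $B_1\ge C$. Then $N=\ell^{-2B_1-4}n^{2D/(D+2)}$ and
\[ \Pro(T\le N)\le L'q+Nn^{-2D/(D+2)}\to0. \]

\paragraph{Upper bound.} For a large constant $B_2$, set
\[ A=\ell^{B_2}n^{D/(D+2)},\qquad N=\lceil\ell^{25}A^2\rceil,\qquad J^3=\frac n{\ell^{15}A},\qquad L=2D,\qquad\kappa=\ell^{-20}. \]
By (E2) and Novikoff's bound, $T\le\ell^4/g_1^2\le\ell^6n^2$. This suffices if $J$ is below a fixed power of $\ell$. We may therefore assume that $J\ge\ell^{B_3}$ for a large constant $B_3\ge60$, and use (E1)--(E4) for this $J$. Up to time $N+L$ we have $\|w_k\|\le\ell^2\sqrt{N+L}\le n/J^3$. The constants $C$ below do not depend on $B_2$ or $B_3$.

Call a state \emph{low} if $r<\kappa d$, \emph{high} if $r>Kd$, and \emph{middle} otherwise. Narrow states are low. Let $u=A/(4\ell^3n)=J^{-3}\ell^{-18}/4$, $\alpha=c_0\kappa$ and $m=\lfloor J^3\ell^{-42}\rfloor$.

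\emph{Step 1: the sample contains enough tuples.} We claim that, with probability tending to one over the unconditioned sample,
\begin{equation}\label{tuples}
\nu_m^{\otimes L}(\mathcal G(b,u,\alpha))\ge(u\ell^{-C})^D\quad\text{whenever }\kappa d\le\|b\|\le Kd.
\end{equation}
Take a $u/2$-net of this shell, of size at most $e^{2\ell^4}$. If $b_0$ is a net point within $u/2$ of $b$, then $\mathcal G(b_0,u/2,\alpha)\subseteq\mathcal G(b,u,\alpha)$.

From the first $m$ points form $Q=\lceil\ell^5\rceil$ disjoint batches, each made of $L$ groups of size $m'=\lfloor m/(QL)\rfloor$. Fix $b_0$ and a batch, and consider the tuples with one point from each group. Let $X_0$ count those satisfying (G1) for $(b_0,u/2)$, and let $X\le X_0$ count those in $\mathcal G(b_0,u/2,\alpha)$. By Lemma \ref{good},
\[ \E X_0=(m')^Lp_0,\qquad p_0\ge(cu/d)^D,\qquad\E X\ge\E X_0/2. \]
Since $L=2D$, we have $\E X_0\ge(J^3\ell^{-C})^D\ge1$.

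If two tuples share exactly $j<L$ points, their sums are jointly Gaussian with correlation $\varrho=j/L$. At points of norm at most $2Kd$, the ratio of their joint density to the product of their densities is at most
\[ (1-\varrho^2)^{-D/2}\exp\big(\varrho(2Kd)^2/L\big)\le\Big(\frac L{L-j}\Big)^{L/4}e^{4K^2j}\le(Le^{4K^2})^j. \]
For the last inequality, bound the first factor by $L^{L/4}$ if $j\ge L/4$, and by $e^{j/3}$ otherwise. There are at most $\binom Lj(m')^{2L-j}$ such pairs. Therefore
\[ \E X_0^2\le\E X_0+(\E X_0)^2\big(1+Le^{4K^2}/m'\big)^L\le3(\E X_0)^2. \]
By the Paley--Zygmund inequality, $X\ge\E X_0/4$ with probability at least $1/48$. The batches are independent. So, outside an event of probability $e^{2\ell^4}(47/48)^Q\to0$, each net point has a batch in which this occurs. That batch contributes at least $(m'/m)^Lp_0/4$ to the left side of \eqref{tuples}, which proves the claim. Condition on \eqref{tuples} as well.

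\emph{Step 2: termination from a middle state.} A state with $a\ge A$ and $r\le3u$ is terminal, because $\inner w{z_i}\ge A/(\ell n)-3u\ell^2>0$ for all $i$.

Consider a state with $A\le a\le n/J^3$ and $\alpha/2\le r\le3d/\alpha$. Every $i\le m$ with $s_i\ge\alpha/9$ is misclassified, since (E2) gives $ag_i\le\ell^{-41}\le\alpha^2/18\le rs_i$. By \eqref{rank}, the total number of misclassified points is at most $\ell^3nr/A\le\ell^{42}J^3$. Thus Lemma \ref{order} applies with $\nu=\nu_m$ and $\beta=\ell^{-85}$.

By \eqref{tuples}, from a middle state with $a\ge A$ at a time before $N$, the chain terminates within $L$ updates with probability at least $(A\ell^{-C}/n)^D$. For $B_2\ge C$, this is at least $n^{-2D/(D+2)}\ge A^{-2}$.

\emph{Step 3: counting the updates.} Let $Y=\E\min(T,N)$. Split it as $Y_{\rm low}+Y_{\rm mid}+Y_{\rm high}$ according to the state before each update. Every narrow state follows a wide one, so by \eqref{one} the expected number of narrow states is at most $qY$. A low state other than $w_0$ follows either a narrow state or a wide one. Since $\kappa d\le\ell^{-17}$, \eqref{one} gives $Y_{\rm low}\le1+2qY$.

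High states are wide, so Lemma \ref{drift}(a) applies to them. Any other update increases $r$ by at most $\ell^2$. Hence $cY_{\rm high}\le\ell^2(Y_{\rm low}+Y_{\rm mid})$. Together these bounds give $Y\le\ell^3(1+Y_{\rm mid})$.

By \eqref{count}, middle states with $a<A$ contribute at most $\ell^{21}A^2$ to $Y_{\rm mid}$. At most $L$ times $k$ satisfy $k<T\le k+L$, so by Step 2 middle states with $a\ge A$ contribute at most $LA^2$. It follows that $Y\le2\ell^{24}A^2$, and
\[ \Pro(T\ge N)\le Y/N\le2/\ell\to0. \]
Since $N\le2\ell^{2B_2+25}n^{2D/(D+2)}$, this completes the proof. \qed

\end{document}
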